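\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Automorphic vector bundles and covers of Hodge type]{Integral canonical models for automorphic vector bundles via covers of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\Af}{\mathbb{A}^\infty}
\newcommand{\Afp}{\mathbb{A}^{\infty,p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
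\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GR}{\mathcal{GR}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uIsom}{\underline{\operatorname{Isom}}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\begin{abstract}
We give a short proof of Lovering's theorem that the standard principal bundle over a Shimura variety of abelian type has an integral canonical model over $\cO_E[1/N]$, including the construction of the model of the Shimura variety itself.

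The main step is to show that, after replacing $G$ by its quotient $G^c$, the Shimura datum receives a morphism from a datum of Hodge type which is unramified outside $N$ and has the same adjoint group. The bundle is then obtained from the de Rham homology of an abelian scheme by one reduction of structure group and one finite \'etale descent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Automorphic vector bundles generalise the line bundles on modular curves whose sections are modular forms. Harris \cite{har} and Milne \cite{milne3} descended them to number fields, and all of them come from a single torsor, the standard principal bundle. Kisin \cite{kis} built smooth models of Shimura varieties of abelian type at primes of hyperspecial level. Lovering \cite{lov} then extended both the variety and the torsor over all the good primes at once. This paper gives a simpler proof of Lovering's results.

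Let $(G,\fX)$ be a Shimura datum of abelian type with reflex field $E$, let $N>1$, and let $\cG$ be a reductive model of $G$ over $\Z[1/N]$. Put $K^N=\prod_{p\nmid N}\cG(\Zp)$ and $\Q_N=\prod_{\ell\mid N}\Q_\ell$, and form the tower
$$\Sh_{K^N}=\varprojlim_{K_N\subset G(\Q_N)}\Sh_{K_NK^N}(G,\fX).$$
The first result provides the base over which the bundles live.

\begin{thm*}[Lovering]
The tower $\Sh_{K^N}$, with its action of $G(\Q_N)$, extends to a tower $\cS_{K^N}$ of smooth quasi-projective $\cO_E[1/N]$-schemes with finite \'etale transition maps. It has the extension property, and its localisation at each $v\nmid N$ is Kisin's model.
\end{thm*}

In \cite{lov} this is proved by redoing Kisin's construction over $\Z[1/N]$. We glue Kisin's local models instead, and then check the extension property in codimension one and apply purity.

The standard principal bundle $P_{K^N}\to\Sh_{K^N}$ is a torsor under a central quotient $G^c$ of $G$. It carries a Hecke action, a flat connection and a Hodge filtration. An extension to a $\cG^c$-torsor over $\cS_{K^N}$ is called \emph{canonical} if these structures extend and if, at every crystalline point, the lattices it defines are those given by Breuil--Kisin modules (\ref{def}). The main theorem is as follows.

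\begin{thm*}[Lovering]
The bundle $P_{K^N}$ has an integral canonical model, unique up to unique isomorphism.
\end{thm*}

The prime $2$ is allowed. We do not assume that $Z(G)^\circ$ is split by a CM field; Wu \cite{wu} has already noted that this hypothesis of \cite{lov} can be dropped.

Lovering's proof treats tori using CM motives, and data of Hodge type using Kisin's deformation rings. It joins the two cases by a fibre product of torsors for an auxiliary group $\mathcal B$. It then divides by an extension of Deligne's group on a connected component, reassembles the components and descends to $E$. We replace all of this by two steps.
\begin{enumerate}
\item There is a \emph{morphism of Shimura data} $G_1\to G^c$, defined over $\Z[1/N]$ and an isogeny on derived groups, with $G_1$ of Hodge type (\ref{cover}). So the model for $G^c$ has a finite \'etale cover by models of Hodge type. Canonical models of the bundle are unique, so they descend along this cover. Tori need no separate treatment.
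\item For a datum of Hodge type, a model of the bundle is a reduction to $\cG$ of the frame bundle $\cQ$ of de Rham homology, that is, a section of $\cQ/\cG$. This scheme is affine over the base, so a section extends as soon as it is integral at all Witt vector points (\ref{hodge}).
\end{enumerate}
The substantial inputs are Kisin's models at a single prime (\ref{kisin}), the theory in characteristic zero needed to state the theorem (\S3), and Breuil--Kisin modules over $W(k)$ (\ref{bk}). No lemma of \cite{lov} is used.

Several of the ideas have earlier sources. Our group $G_1$ is an extension of the Serre group by a semisimple group. It is a relative of Lovering's $\mathcal B$ \cite[\S4.6]{lov}, which comes from \cite[2.5]{del}. Over $\Q$, the existence of such a cover is close to Milne's description of the Mumford--Tate groups of abelian motives \cite{milne9}, and the use of a CM type to adjust Hodge numbers is due to Shimura and Deligne \cite[2.3.10]{del}. What we add is an explicit cover which is unramified outside $N$, and its use in this problem. The pointwise test (\ref{integral}) is used for uniqueness in \cite[\S4.1]{lov}, following Maulik \cite[6.15]{maul}; we use it for existence too. The isogenies with coefficients in (\ref{neat}) are borrowed from \cite[3.4.6]{kis}, and (\ref{ep}) adapts arguments of Milne \cite[\S2]{milne2} and Moonen \cite[3.21]{moon}. Much finer structures on the $p$-adic completions of these models have since been constructed by Imai--Kato--Youcis \cite{iky} and Madapusi--Youcis \cite{my}. Those papers use prismatic methods and draw on constructions of \cite{lov}, and we do not rely on them.

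\section{Integral models for Shimura varieties of abelian type}

\subsection{Notation and local models}

\subsubsection{}\label{notation}
Put $R=\Z[1/N]$. The letter $p$ always denotes a prime not dividing $N$. Shimura data satisfy the axioms of \cite[2.1.1]{del}. Recall that $(G,\fX)$ is of abelian type if there are a datum $(G_0,\fX_0)$ of Hodge type and an isogeny $G_0^{der}\to G^{der}$ identifying the adjoint data.

A \emph{datum over $R$} is a pair $(\cG,\fX)$, where $\cG$ is a reductive $R$-group with generic fibre $G$ and $(G,\fX)$ is of abelian type. Data over $\Z_{(p)}$ are defined likewise. A morphism of data is \emph{central} if it is a central isogeny on derived groups. It then identifies the adjoint groups.

The ring $\cO_E[1/N]$ is \'etale over $R$, and a normal flat $R$-scheme whose generic fibre lies over $E$ lies over $\cO_E[1/N]$. So nothing is lost by regarding Shimura varieties as $\Q$-schemes and their models as $R$-schemes, which we do. A \emph{test scheme} is a regular, formally smooth $R$-scheme; such a scheme is flat. A scheme $S$ has the \emph{extension property} if every map $T_\Q\to S$, with $T$ a test scheme, extends to $T$. The same terms apply over $\Z_{(p)}$.

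A \emph{level} is a group $K=K_NK^N$ with $K_N\subset G(\Q_N)$ compact, open and neat. Neatness means that for $k\in K_N$, no root of unity other than $1$ lies, for all $\ell\mid N$, in the group generated by the eigenvalues of $k_\ell$ in a faithful representation. It passes to homomorphic images.

\subsubsection{}\label{gc}
Let $Z_s\subset Z(G)^\circ$ be the smallest subtorus such that $Z(G)^\circ/Z_s$ has the same split rank over $\Q$ and $\R$. Put $G^c=G/Z_s$, and let $\cG^c$ be the corresponding quotient of $\cG$. This agrees with the definition in \cite{lov} when $Z(G)^\circ$ is split by a CM field. The image $K^c$ of a level $K$ is a level. We have $(G^c)^c=G^c$, and $G=G^c$ for adjoint data and data of Hodge type.

If $G=G^c$, then $X^*(Z(G))_\Q$ is the sum of its Galois invariants and a Galois stable subspace on which complex conjugation acts as $-1$.

\subsubsection{}\label{twist}
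Let $g\in G(\Af)$. The functions $\phi\in\Q[G]$ such that $x\mapsto\phi(g_px)$ lies in $\Zp[\cG]$ for all $p$ form the coordinate ring of a right $\cG$-torsor $B_g$ over $R$. Its generic fibre is $G$, and $B_g\otimes\Zp=g_p\cG_\Zp$. The group ${}^g\cG=\Aut_\cG(B_g)$ is a reductive model of $G$ with $\Zp$-points $g_p\cG(\Zp)g_p^{-1}$. If $K$ is a level for $\cG$, then $gKg^{-1}$ is a level for ${}^g\cG$, and we have the Hecke operator
$$g:\Sh_{gKg^{-1}}\xrightarrow{\ \sim\ }\Sh_K .$$

We use Kisin's theorem in the following form.

\begin{thm}[Kisin; Kim--Madapusi Pera for $p=2$]\label{kisin}
Let $(\cG,\fX)$ be a datum over $\Z_{(p)}$ and $K_p=\cG(\Zp)$. The tower $\varprojlim_{K^p}\Sh_{K_pK^p}$ has a $G(\Afp)$-equivariant integral canonical model $\cS_p(\cG)$, with the following properties.
\begin{enumerate}
\item[(a)] It is the limit of its quotients $\cS_{K,p}=\cS_p(\cG)/K^p$, where $K=K_pK^p$. These are normal, flat, separated and of finite type over $\Z_{(p)}$, with finite transition maps. For sufficiently small $K^p$ they are smooth and the transition maps are \'etale.
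\item[(b)] Suppose that a closed immersion $\cG\hookrightarrow GSp(\Lambda)$, with $\Lambda$ self-dual, embeds $(G,\fX)$ in a Siegel datum. Then $\cS_p(\cG)$ has the extension property. If $K$ lies in the principal congruence subgroup of level $n\geq3$, with $p\nmid n$, then $\cS_{K,p}$ is the normalisation in $\Sh_K$ of the Siegel moduli scheme of level $n$ over $\Z_{(p)}$.
\item[(c)] A central morphism induces a map of these models, which is finite \'etale when the prime to $p$ levels are sufficiently small.
\end{enumerate}
\end{thm}

See \cite[2.3.8, 3.4.14]{kis} and \cite{kmp}. Part (c) records how the models are built: the geometric components of both towers are quotients of one component of Hodge type by groups acting freely \cite[3.4.6, 3.4.10--3.4.14]{kis}. These groups are profinite. Their finiteness, which is questioned in \cite{lov}, is not needed for (c). We also use two facts from \cite[2.2.5, 2.2.6]{kis}: $G(\Qp)=G(\Q)K_p$, and $G(\Afp)$ permutes the geometric components of $\cS_p(\cG)_\Q$ transitively.

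\subsection{Statement of the theorem}

\begin{thm}\label{base}
Let $(\cG,\fX)$ be a datum over $R$. For each level $K$ there is a smooth quasi-projective $\cO_E[1/N]$-scheme $\cS_K$ whose localisations are the $\cS_{K,p}$. The transition maps, and the Hecke operators from $G(\Q_N)$, extend to finite \'etale maps. The limit $\cS_{K^N}=\varprojlim_K\cS_K$ has the extension property.
\end{thm}

The limit is itself a test scheme, so the extension property determines it uniquely. The proof occupies the rest of this section.

\subsection{Covers of Hodge type}

\begin{prop}\label{cover}
Let $(\cG,\fX)$ be a datum over $R$ with $G=G^c$, and let $h\in\fX$. There are a datum $(\cG_1,\fX_1)$ over $R$ of Hodge type and a central morphism $f:(\cG_1,\fX_1)\to(\cG,\fX)$ with $h\in f(\fX_1)$.
\end{prop}

\begin{proof}
Take $(G_0,\fX_0)$ as in (\ref{notation}). Put $H=G_0^{der}$, with centre $Z_H$. Choose a maximal torus $T_H\subset H_\R$ such that $h$ factors through the corresponding maximal torus of $G_\R$. In additive notation, the Hodge cocharacter of $h$ is
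$$\mu=\tilde\mu+\nu,\qquad \tilde\mu\in X_*(T_H)_\Q,\quad \nu\in X_*(Z(G))_\Q .$$
The weight is central, so the complex conjugate of $\tilde\mu$ is $-\tilde\mu$. As $\tilde\mu$ pairs integrally with the roots, $\langle\chi,\tilde\mu\rangle\in\Q/\Z$ is defined for $\chi\in X^*(Z_H)$.

The Galois action on the based root datum of $G$ cuts out a field $L_0\subset\C$ unramified outside $N$. Complex conjugation $c$ acts on the simple roots by the opposition involution, because $G^{ad}_\R$ is an inner form of a compact group. With (\ref{gc}), this shows that $c$ is central in $\Gal(L_0/\Q)$. Hence $L=L_0(\zeta_{N^2})$ is a Galois CM field unramified outside $N$. The group $\Gamma=\Gal(L/\Q)$ permutes the isomorphism classes of irreducible representations of $H_{\Qbar}$, and $c$ sends each to its dual.

\emph{The group.} Let $M$ be the group of pairs $(\chi,n)$, with $\chi\in X^*(Z_H)$ and $n:\Gamma\to\Q$, such that
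\begin{equation}\label{M}
n(\sigma)+n(c\sigma)\ \text{is independent of }\sigma,\qquad
n(\sigma)+\langle\sigma\chi,\tilde\mu\rangle\equiv0\pmod{\Z}\ \text{ for all }\sigma .
\end{equation}
It is a finitely generated $\Gamma$-module, with $(\tau n)(\sigma)=n(\sigma\tau)$. Let $Z_1$ be the group of multiplicative type with characters $M$. The projection to $\chi$ defines a map $Z_H\to Z_1$, and we put
$$G_1=(H\times Z_1)/Z_H,$$
with $Z_H$ embedded antidiagonally. The cokernel of $H\to G_1$ has character group $M_0=\{(0,n)\in M\}$, so it is a torus, namely the Serre group of $L$. Thus $G_1$ is connected and reductive, with adjoint group $G^{ad}$.

Define $\nu_1\in X_*(Z_1)_\Q$ by $\langle(\chi,n),\nu_1\rangle=n(1)$. By the second condition in \eqref{M}, $\mu_1=\tilde\mu+\nu_1$ is a true cocharacter of the maximal torus $(T_H\times Z_{1,\R})/Z_{H,\R}$. So $h_1(z)=\mu_1(z)\overline{\mu_1(z)}$ is defined. It has the same adjoint projection as $h$, so it gives a Shimura datum $(G_1,\fX_1)$.

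\emph{The morphism.} For $\xi\in X^*(Z(G))$ put $n_\xi(\sigma)=\langle\sigma\xi,\nu\rangle$. Then $(\xi|_{Z_H},n_\xi)$ lies in $M$. The first condition holds because $(1+c)\xi$ is Galois invariant in $X^*(Z(G))_\Q$, and the second because $\tilde\mu+\nu$ is a true cocharacter. This gives a $\Gamma$-equivariant map $X^*(Z(G))\to M$. Its dual $Z_1\to Z(G)$ agrees on $Z_H$ with $H\to G$, and sends $\nu_1$ to $\nu$. We obtain $f:G_1\to G$ with $f\circ h_1=h$.

\emph{Hodge type.} Let $U$ be the trivial representation of $H_{\Qbar}$, or an irreducible constituent of the restriction to $H_{\Qbar}$ of a fixed symplectic embedding of $(G_0,\fX_0)$. Let $\chi$ be its central character. On each conjugate $\sigma U$, the weights of $\tilde\mu$ take either one value or two values differing by $1$. Let $m(\sigma)$ be the least of them. By duality the greatest is $-m(c\sigma)$, so
$$d(\sigma):=-m(\sigma)-m(c\sigma)\in\{0,1\}.$$
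For a CM type $\Phi\subset\Gamma$ with indicator function $1_\Phi$, put
$$n=-m+(1-d)1_\Phi .$$
Then $n(\sigma)+n(c\sigma)=1$ and $(\chi,n)\in M$. Letting $Z_1$ act through this character extends $U$ to a representation $U_\Phi$ of $G_{1,\Qbar}$. On its conjugate by a lift of $\sigma$, the weights of $\mu_1$ are $0$ and $1$ if $d(\sigma)=1$, and all equal $1_\Phi(\sigma)$ if $d(\sigma)=0$. In both cases $\mu_1+\bar\mu_1$ has weight $1$.

Define the sum of all the $U_\Phi$ over a number field, and restrict scalars to $\Q$. The result is a representation $V$ of $G_1$ of Hodge type $\{(-1,0),(0,-1)\}$. The trivial $U$ contributes the characters $(0,1_\Phi)$, which generate $M_0$, so the kernel of $V$ lies in the image of $H$. But $H$ acts faithfully on the sum of the $U$. Hence $V$ is faithful and $H\to G_1$ is injective.

Deligne's criterion \cite[2.3.2]{del} says that a faithful representation of this type comes from an embedding into a Siegel datum, provided $h_1(i)$ induces a Cartan involution of $G_{1,\R}$ modulo the image of the weight. The proviso holds: a character $(\chi,n)$ trivial on the weight has $cn=-n$, so $Z_{1,\R}$ is compact modulo the weight.

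\emph{The model over $R$.} The isogeny $H\to G^{der}$ extends to a central isogeny $\cH\to\cG^{der}$, with $\cH$ a quotient of the simply connected cover of $\cG^{der}$. As $L$ is unramified outside $N$, the maps $Z_H\to Z_1\to Z(G)$ extend to maps $Z(\cH)\to\cZ_1\to Z(\cG)$ of $R$-groups of multiplicative type. Then $\cG_1=(\cH\times\cZ_1)/Z(\cH)$ is an extension of a torus by $\cH$, hence reductive, and $f$ extends to it.
\end{proof}

The next lemma is standard; compare \cite[2.3.1]{kis} and \cite[\S4]{mp}.

\begin{lem}\label{embed}
For a datum $(\cG,\fX)$ over $R$ of Hodge type, there are a self-dual symplectic $\Z$-lattice $\Lambda$ and a closed immersion $\cG\hookrightarrow GSp(\Lambda_R)$ embedding $(G,\fX)$ in a Siegel datum.
\end{lem}

\begin{proof}
Take a symplectic embedding $G\hookrightarrow GSp(V)$. Comodules are locally finite, so there is a $\Z$-lattice $\Lambda_0\subset V$ with $\Lambda_{0,R}$ stable under $\cG$. Scale it so that $\Lambda_0\subset\Lambda_0^\vee$. Following Zarhin, use the four squares theorem to choose $b\in M_4(\Z)$ with ${}^tbb\equiv-1$ modulo $[\Lambda_0^\vee:\Lambda_0]$. Then
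$$\Lambda=\{(u,v)\in(\Lambda_0^\vee)^4\times(\Lambda_0^\vee)^4: v-bu\in\Lambda_0^4\}\subset V^8$$
is self-dual and $\Lambda_R$ is $\cG$-stable.

By \cite[Corollary 1.3]{py}, a generically faithful representation of a reductive group over a discrete valuation ring is a closed immersion, unless the geometric generic fibre has a normal subgroup $SO_{2r+1}$ with $r\geq1$. If $G_{\Qbar}$ had one, $\mu$ would have a nontrivial component in some Galois conjugate $J$ of it. As $J$ is adjoint, zero is a weight of each of its irreducible representations. On a nontrivial one, that component has positive and negative weights as well. So $\mu$ would have at least three weights on $V$, which is false.
\end{proof}

\subsubsection{}\label{siegel}
For each datum over $R$ of Hodge type we fix such a $\Lambda$. Let $\cA$ be its Siegel moduli scheme of level $N^2$, which is quasi-projective over $R$. We call a level \emph{fine} if it lies in the principal congruence subgroup of level $N^2$. For a fine level $K$, let $\cS_K$ be the normalisation of $\cA$ in $\Sh_K$. It is finite over $\cA$, and its localisations are the $\cS_{K,p}$ by (\ref{kisin})(b). We write $A$ for the universal abelian scheme and its pullbacks.

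\subsection{Neat levels}

Our levels are maximal at all primes not dividing $N$, so they need not be sufficiently small in the sense of (\ref{kisin}). We check that this does no harm.

\begin{prop}\label{neat}
For every level $K$, the map $\cS_p(\cG)\to\cS_{K,p}$ is a limit of finite \'etale covers. The $\cS_{K,p}$ are smooth, central morphisms induce finite \'etale maps between them, and the Hecke operators of (\ref{twist}) extend to isomorphisms.
\end{prop}

\begin{proof}
The claims about smoothness and central morphisms follow from the first assertion and (\ref{kisin}). For a Hecke operator, write $g\in r\cdot(K_p\times G(\Afp))$ with $r\in G(\Q)$. The operator $r$ is induced by conjugation by $r^{-1}$, which is an isomorphism of data over $\Z_{(p)}$, and $G(\Afp)$ acts on the tower.

It suffices to prove the first assertion for $\cG^{ad}$. Indeed, take a level $K^{ad}$ containing the image of $K$. For small $K'=K_pK'^p\subset K$, the composite $\cS_{K',p}\to\cS_{K,p}\to\cS_{K^{ad},p}$ is then finite \'etale by (\ref{kisin})(c). The middle scheme is normal, so both maps are \'etale.

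So let $G$ be adjoint. By neatness $K^p$ acts freely on the generic fibre of $\cS_p(\cG)$, and we must show that it acts freely on $\bar{\mathbb F}_p$-points. An open subgroup does, so stabilisers are finite. Suppose that $\delta$ has prime order and fixes a point $x$. By neatness $\delta_\ell=1$ for some $\ell\mid N$. Take $f:\cG_1\to\cG$ from (\ref{cover}), and put $V=\Lambda_\Q$. After translating $x$ and conjugating $\delta$ by an element of $G(\Afp)$, we may assume that $x$ lifts to $\cS_p(\cG_1)$.

Let $T$ be the strict henselisation of $\cS_p(\cG)$ at $x$. By (\ref{kisin})(c) it lifts to a map $y:T\to\cS_p(\cG_1)$. Composing with the automorphism of $T$ induced by $\delta$ gives a second map $y'$, which agrees with $y$ at the closed point and satisfies $f(y')=f(y)\delta$. Embed the function field of $T$ in $\C$, and write $y_\C=[h,a]$ and $y'_\C=[h',a']$. There is $r\in G(\Q)$ with
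$$f(h')=r f(h)r^{-1},\qquad f(a')=rf(a)\delta\ \text{ in }G(\Afp).$$
Lift $r$ to $\tilde r\in G_1(F)$ for a number field $F$. Since $h$ and $h'$ agree in $G_1^{ab}$, the image of $\tilde r$ under every embedding $F\to\C$ intertwines them. So $\tilde r$ is an $F$-linear combination of morphisms of Hodge structures $(V,h)\to(V,h')$, that is, $\tilde r\in\Hom(A_{y,\C},A_{y',\C})\otimes F$.

The abelian schemes $A_y$ and $A_{y'}$ have the same closed fibre $A_0$, with the same level structure. So $\tilde r$ specialises to some $\alpha\in\End(A_0)\otimes F$. Through the level structure, $\alpha$ acts on the prime to $p$ Tate modules as $a'^{-1}\tilde ra\in G_1(\Afp\otimes F)$, which lifts $\delta^{-1}$. The algebra $C=\End_{G_1}(V)$ acts on $A_{y,\C}$ up to isogeny, and hence embeds in $\End(A_0)_\Q$. As $\delta_\ell=1$, the $\ell$-adic realisation of $\alpha$ lies in $C\otimes F\otimes\Q_\ell$. But $\End(A_0)\otimes\Q_\ell$ acts faithfully on $V_\ell A_0$, so $\alpha\in C\otimes F$. Therefore $a'^{-1}\tilde ra$ is central at every prime other than $p$. This gives $\delta=1$, a contradiction.
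\end{proof}

\subsection{Abelian type case}

Between flat separated $R$-schemes of finite type, a map of generic fibres which extends over every $\Z_{(p)}$ extends over $R$, because the extensions spread out and glue. In the same way, being smooth, finite or \'etale can be checked over each $\Z_{(p)}$. Say that a family of $\Z_{(p)}$-models of a $\Q$-scheme \emph{glues} if it consists of the localisations of a quasi-projective $R$-model.

\begin{lem}\label{glue}
Let $Y\to S$ be a finite \'etale surjection of $\Q$-schemes. Suppose that for each $p$ it extends to a finite \'etale map $Y_p\to S_p$ of smooth separated $\Z_{(p)}$-schemes of finite type. Then $(S_p)$ glues if and only if $(Y_p)$ does.
\end{lem}

\begin{proof}
If $(S_p)$ glues to $\cS$, then $(Y_p)$ glues to the normalisation of $\cS$ in $Y$. For the converse we may take $S$ and $Y$ connected. By the first part we may replace $Y$ by its Galois closure over $S$, with group $\Delta$. If $(Y_p)$ glues to $\cY$, then $\Delta$ acts on $\cY$ because it acts on each $Y_p$. The quotient $\cY/\Delta$ is quasi-projective, with localisations $Y_p/\Delta=S_p$.
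\end{proof}

\subsubsection{The models}\label{models}
Suppose first that $G=G^c$. Fix a level $K$ and $h\in\fX$. For $g\in G(\Af)$, apply (\ref{cover}) to ${}^g\cG$ to obtain $f_g:\cG_g\to{}^g\cG$. Choose a fine level $K_g$ for $\cG_g$ with $f_g(K_g)\subset gKg^{-1}$. The composite
$$\pi_g:\Sh_{K_g}(G_g,\fX_g)\xrightarrow{\ f_g\ }\Sh_{gKg^{-1}}(G,\fX)\xrightarrow{\ g\ }\Sh_K(G,\fX)$$
extends to a finite \'etale map at every $p$, by (\ref{neat}). Its image contains $[h,g]$. By real approximation every geometric component of $\Sh_K$ contains such a point, so finitely many $\pi_g$ are jointly surjective. The local models of their sources glue by (\ref{siegel}). So (\ref{glue}) gives $\cS_K$, together with a finite \'etale surjection
\begin{equation}\label{thecover}
\coprod_g\pi_g:\ \coprod_g\cS_{K_g}\longrightarrow\cS_K .
\end{equation}

For general $G$, apply (\ref{glue}) to $\Sh_K\to\Sh_{K^c}$ to obtain $\cS_K$, finite \'etale over $\cS_{K^c}$. Smoothness and the assertions about transition maps and Hecke operators hold at each $p$ by (\ref{neat}), hence over $R$.

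\subsubsection{The extension property}\label{ep}
Let $T$ be a test scheme with a map $T_\Q\to\Sh_{K^N}$. We must extend the induced map $t:T_\Q\to\cS_K$ for each level $K$. As $\cS_K$ is separated and of finite type, an extension is unique and its existence can be checked on strict henselisations. So let $T$ be strictly henselian local, of residue characteristic $p$. Since $T$ is normal and $\cS_K\to\cS_{K^c}$ is finite, we may assume that $G=G^c$.

Let $\cO$ be the local ring of $T$ at a height one prime containing $p$, with fraction field $F$. Over a finite extension $F'$, the point $t\in\cS_K(F)$ lifts to some $y\in\cS_{K_g}(F')$. Let $\cO'\subset F'$ be a discrete valuation ring dominating $\cO$, and take $\ell\mid N$. Because $t$ comes from $\Sh_{K^N}$, Galois acts on $V_\ell A_y$ through $\ker(f_g)(\Q_\ell)$. This group is central in $G_g$, so its elements are semisimple. After enlarging $F'$, the abelian variety $A_y$ is semistable, so inertia acts unipotently. Inertia therefore acts trivially, and $A_y$ has good reduction by the N\'eron--Ogg--Shafarevich criterion; see \cite[\S7.4]{blr} for these facts. The polarisation and level structure extend too, and $\cS_{K_g}\to\cA$ is finite, so $y\in\cS_{K_g}(\cO')$. As $\cO'\cap F=\cO$, we get $t\in\cS_K(\cO)$.

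Now $\coprod_g\cS_p(\cG_g)\to\cS_{K,p}$ is a limit of finite \'etale surjections. By the last paragraph, their pullbacks to $T_\Q$ are unramified at all height one primes of $T$. By Zariski--Nagata purity they extend to $T$, where they split. So $t$ lifts to a map $T_\Q\to\cS_p(\cG_g)$ for some $g$, and this map extends to $T$ by (\ref{kisin})(b). This completes the proof of (\ref{base}). \qed

\section{The standard principal bundle in characteristic zero}

\subsection{Review}
We recall the objects which enter the statement of the main theorem.

\subsubsection{}\label{review}
The standard principal bundle $P_K\to\Sh_K$ is the $G^c$-torsor with complex points
$$G(\Q)\backslash\fX\times G^c(\C)\times G(\Af)/K .$$
It is defined over $E$, together with a flat connection $\nabla$ and an equivariant map $\gamma:P_K\to Gr_\mu$ to the compact dual \cite[III.4]{milne3}. It is the pullback of $P_{K^c}$, which serves as its definition if $Z(G)^\circ$ is not split by a CM field.

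Write $\Rep_\Zp(\cG^c)$ for the representations of $\cG^c_\Zp$ on finite free $\Zp$-modules. The tower at $p$ attaches to each $\Lambda\in\Rep_\Zp(\cG^c)$ a lisse $\Zp$-sheaf $\cL(\Lambda)$ on $\Sh_K$. For $F/\Qp$ finite and $x\in\Sh_K(F)$, the \emph{canonical de Rham structure} is an isomorphism of tensor functors
$$\theta_x:D_{dR}\bigl(x^*\cL(\Lambda)[1/p]\bigr)\xrightarrow{\ \sim\ }x^*P_K\times^{G^c}\Lambda[1/p],$$
compatible with extension of $F$. It comes from Milne's description of the points as abelian motives \cite{milne9} and Blasius's theorem \cite{bla}. A construction for all Shimura varieties is given in \cite[Theorem 5.3.1]{dllz}. We use only the following standard properties.
\begin{enumerate}
\item The objects $P_K$, $\nabla$, $\gamma$, $\cL(-)[1/p]$ and $\theta_x$ are compatible with morphisms of Shimura data and with Hecke operators. The operator $g:\Sh_{gKg^{-1}}\to\Sh_K$ pulls the lattice $\cL(\Lambda)$ back to $\cL(g_p\Lambda)$.
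\item For a Siegel datum and its standard representation, they are the de Rham homology of $A$, its Gauss--Manin connection, its Hodge filtration, the Tate module and the usual $p$-adic comparison isomorphism.
\end{enumerate}

\subsection{Filtrations}

\subsubsection{}\label{par}
The scheme $\Par(\cG)$ of parabolic subgroups of $\cG$ is smooth and proper over $R$ \cite[5.2.9]{con}, and depends only on $\cG^{ad}$. Let $\GR_\mu$ be the open and closed subscheme of $\Par(\cG)\otimes_R\cO_E[1/N]$ with generic fibre $Gr_\mu$. Let $\cP$ be a $\cG^c$-torsor, over a smooth $R$-scheme, which extends a pullback of $P_K$. Then $\gamma$ extends to $\cP\to\GR_\mu$ exactly when the corresponding section of $\cP\times^{\cG^c}\Par(\cG)$ extends.

In the situation of (\ref{embed}), $\GR_\mu$ is a closed subscheme of the Grassmannian of $\Lambda$ over $\cO_E[1/N]$. Indeed, \'etale locally we may take $\mu$ to be a cocharacter of $\cG$. Its parabolic subgroup is the scheme-theoretic stabiliser of the filtration it defines on $\Lambda$, so the map to the Grassmannian is a proper monomorphism.

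\section{Integral models for the standard principal bundle}

\subsection{Breuil--Kisin lattices and integral points}

Let $k$ be a finite field of characteristic $p$. Put $W=W(k)$ and $\fS=W[[u]]$, and let $\fS\to W$ send $u$ to a uniformiser. To a Galois stable lattice $L$ in a crystalline representation of the Galois group of $W[1/p]$, Kisin attaches a finite free $\fS$-module $\fM(L)$, and with it a lattice
$$\D(L)=\varphi^*\fM(L)\otimes_\fS W\subset D_{dR}(L[1/p]).$$
Everything below holds for every choice of the uniformiser and of its $p$-power roots.

\begin{thm}\label{bk}
\begin{enumerate}
\item The functor $\fM$ is a tensor functor compatible with extension of $k$. It becomes exact on restriction to the punctured spectrum of $\fS$.
\item If $A$ is an abelian scheme over $W$, then $T_pA$ is crystalline, and the comparison isomorphism identifies $\D(T_pA)$ with $H_1^{dR}(A/W)$.
\end{enumerate}
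\end{thm}

Part (1) is \cite[1.2.1]{kis} and \cite[3.3.2]{kp}. Part (2) is \cite[1.4.2]{kis}, in the form proved for all $p$ in \cite{kmp}. The following consequence is a version of Kisin's key lemma \cite[1.3.4]{kis}; see also \cite{pap}.

\begin{cor}\label{bktorsor}
Given a crystalline representation with values in $\cG(\Zp)$, for $\cG$ reductive, there is a $\cG$-torsor $\cD$ over $W$ with $\cD\times^\cG\Lambda=\D(\Lambda)$, as tensor functors of $\Lambda\in\Rep_\Zp(\cG)$.
\end{cor}

\begin{proof}
By (\ref{bk})(1) and the equivalence between torsors and fibre functors \cite[1.2]{bro}, the functor $\Lambda\mapsto\fM(\Lambda)$ defines a $\cG$-torsor on the punctured spectrum of $\fS$. A torsor under a reductive group extends across the closed point of a two-dimensional regular local scheme \cite[6.13]{cts}. The vector bundles attached to the extension agree with the $\fM(\Lambda)$ away from the closed point, hence everywhere. Pull back along $\varphi$ and $\fS\to W$.
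\end{proof}

By a \emph{Witt point} of an $R$-scheme we mean a $W(k)$-point, for any finite field $k$ of characteristic prime to $N$.

\begin{lem}\label{integral}
Let $S$ be smooth over $R$ and let $Z\to S$ be affine. A section $s$ of $Z$ over $S_\Q$ extends uniquely to $S$, provided that $x^*s$ extends over $W(k)$ for every Witt point $x\in S(W(k))$.
\end{lem}

\begin{proof}
We may take $S=\Spec B$. We must show that an element $b\in B_\Q$ which is integral at all Witt points lies in $B$. Let $m\geq1$ be minimal with $mb\in B$, and suppose that a prime $p$ divides $m$. Then $p\nmid N$. By smoothness every closed point of $\Spec B/pB$ lifts to a Witt point, so $mb$ vanishes there. As $B/pB$ is reduced and of finite type over $\mathbb F_p$, we get $mb\in pB$. This contradicts minimality.
\end{proof}

\subsection{Canonical models and descent}

\subsubsection{}\label{def}
We recall the definition from \cite[\S4.4]{lov}, allowing a more general base. Let $S$ be a smooth $R$-scheme with a map to $\cS_K$. A Witt point $x$ of $S$ is \emph{crystalline} if all the Galois representations $x^*\cL(\Lambda)$ are crystalline. In that case (\ref{bktorsor}) gives a $\cG^c$-torsor $\cD_x$, and $\theta_x$ identifies its generic fibre with $x^*P_K$.

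A \emph{canonical model over $S$} is a $\cG^c$-torsor $\cP$ on $S$, with an identification of its generic fibre with the pullback of $P_K$, such that:
\begin{enumerate}
\item[(i)] at every crystalline point $x$, the lattices $x^*\cP\times^{\cG^c}\Lambda$ and $\D(x^*\cL(\Lambda))$ agree for all $\Lambda\in\Rep_\Zp(\cG^c)$; equivalently, $x^*\cP=\cD_x$ as models of $x^*P_K$;
\item[(ii)] the connection $\nabla$ extends to $\cP$;
\item[(iii)] the map $\gamma$ extends to $\cP\to\GR_\mu$.
\end{enumerate}
The extensions in (ii) and (iii) are unique. They are automatically flat and equivariant respectively. Canonical models are stable under pullback. An \emph{integral canonical model} of $P_{K^N}$ is a $G(\Q_N)$-equivariant system of canonical models over the $\cS_K$, regarded as a torsor on $\cS_{K^N}$.

Call $S$ \emph{good} if all its Witt points are crystalline and there is a canonical model over $S$.

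\begin{lem}\label{descent}
\begin{enumerate}
\item If all Witt points of $S$ are crystalline, any two models over $S$ satisfying \textup{(i)} are uniquely isomorphic.
\item If $Y\to S$ is a finite \'etale surjection and $Y$ is good, then $S$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply (\ref{integral}) to the affine $S$-scheme $\uIsom(\cP,\cP')$ and the section given by the identity of $P_K$.

For (2), every Witt point of $S$ lifts to $Y$ after enlarging $k$. Being crystalline can be checked after an unramified extension, so all Witt points of $S$ are crystalline. By (1), the two pullbacks to $Y\times_SY$ of the canonical model over $Y$ are uniquely isomorphic. The cocycle condition holds on the generic fibre, hence everywhere, so the torsor descends to a model over $S$. Condition (i) can be checked after enlarging $k$, and (ii) and (iii) are \'etale local.
\end{proof}

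\subsection{Hodge type case}

\begin{prop}\label{hodge}
If $(\cG,\fX)$ is of Hodge type and $K$ is a fine level, then $\cS_K$ is good.
\end{prop}

\begin{proof}
Let $\Lambda$ be the lattice of (\ref{siegel}). At a Witt point $x$, the representation $x^*\cL(\Lambda_\Zp)=T_pA_x$ is crystalline. Since $\Lambda$ is faithful, $x$ is crystalline.

Put $\cV=H_1^{dR}(A/\cS_K)$, and let $\cQ=\uIsom(\Lambda\otimes\cO_{\cS_K},\cV)$ be its frame bundle. The quotient of a general linear group by a closed reductive subgroup scheme is affine \cite[9.4.1, 9.7.5]{alp}. So $\cQ/\cG$ is affine over $\cS_K$. Its sections are the reductions of $\cQ$ to $\cG$, and by (\ref{review}) the torsor $P_K$ gives a section $s$ over the generic fibre. At a Witt point $x$, (\ref{bk})(2) says that
$$\cD_x\times^\cG\Lambda_\Zp=\D(T_pA_x)=x^*\cV .$$
Thus $\cD_x$ is a reduction of $x^*\cQ$ extending $x^*s$. By (\ref{integral}), $s$ extends to $\cS_K$. It defines a $\cG$-torsor $\cP$, closed in $\cQ$, with $x^*\cP=\cD_x$ for all $x$. This is (i).

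The Gauss--Manin connection is an isomorphism $p_1^*\cQ\to p_2^*\cQ$ over the first order neighbourhood of the diagonal of $\cS_K$. That neighbourhood is flat over $R$, so $p_i^*\cP$ is the closure of its generic fibre in $p_i^*\cQ$. The isomorphism matches these generic fibres, hence their closures. This is (ii).

The Hodge filtration is a subbundle of $\cV$, so it defines a map from $\cP$ to the Grassmannian of $\Lambda$. On the generic fibre this map is $\gamma$. As $\cP$ is flat over $R$, the map factors through the closed subscheme $\GR_\mu$ of (\ref{par}). This is (iii).
\end{proof}

\subsection{Abelian type case}

\begin{thm}\label{main}
Let $(G,\fX)$ be of abelian type, with a reductive model $\cG$ over $\Z[1/N]$. Then all Witt points of all the $\cS_K$ are crystalline, and $P_{K^N}$ has an integral canonical model $\cP_{K^N}$, unique up to unique isomorphism.
\end{thm}

\begin{proof}
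We first show that each $\cS_K$ is good. All the objects involved are pulled back along $\cS_K\to\cS_{K^c}$, so we may assume that $G=G^c$. By (\ref{descent})(2) and \eqref{thecover}, it suffices to show that each $\cS_{K_g}$ is good as a scheme over $\cS_K$, via $\pi_g$.

Let $\cP_g$ be the canonical $\cG_g$-torsor on $\cS_{K_g}$ given by (\ref{hodge}). The group $\cG_g$ acts through $f_g$ on the left of the $\cG$-torsor $B_g$ of (\ref{twist}). Put
$$\cP=\cP_g\times^{\cG_g}B_g .$$
This is a $\cG$-torsor, and its generic fibre is $P_{K_g}\times^{G_g}G=\pi_g^*P_K$ by (\ref{review})(1). For $\Lambda\in\Rep_\Zp(\cG)$, the lattice $B_g\times^\cG\Lambda=g_p\Lambda$ is a representation of $\cG_g$, and $\pi_g^*\cL(\Lambda)=\cL(g_p\Lambda)$. So every Witt point $x$ is crystalline, and
$$x^*\cP\times^\cG\Lambda=x^*\cP_g\times^{\cG_g}g_p\Lambda=\D\bigl(x^*\cL(g_p\Lambda)\bigr)=\D\bigl(x^*\pi_g^*\cL(\Lambda)\bigr).$$
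This is (i). The connection on $\cP_g$ induces one on $\cP$, which gives (ii). Since $f_g$ identifies the adjoint groups, we have
$$\cP\times^\cG\Par(\cG)=\cP_g\times^{\cG_g}\Par({}^g\cG)=\cP_g\times^{\cG_g}\Par(\cG_g),$$
and (iii) follows from (\ref{par}).

Thus each $\cS_K$ carries a canonical model, which is unique by (\ref{descent})(1). Transition maps and Hecke operators from $G(\Q_N)$ preserve the sheaves $\cL(\Lambda)$, so they pull canonical models back to canonical models. By uniqueness, their action on the $P_K$ extends to the models. The relations between these maps hold because they hold on the generic fibre. This gives $\cP_{K^N}$.
\end{proof}

\subsection{Automorphic vector bundles}

As in \cite[\S4.8]{lov}, the vector bundles now follow formally.

\begin{cor}
Let $F/E$ be a finite extension. There is an exact tensor functor $\cJ\mapsto\cV(\cJ)$ from $\cG^c$-equivariant vector bundles on $\GR_{\mu,\cO_F[1/N]}$ to $G(\Q_N)$-equivariant vector bundles on $\cS_{K^N,\cO_F[1/N]}$. On generic fibres it is the construction of \cite[III.5.1]{milne3}.
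\end{cor}

\begin{proof}
Pull $\cJ$ back along $\gamma:\cP_{K^N}\to\GR_\mu$, and descend along the $\cG^c$-torsor $\cP_{K^N}\to\cS_{K^N}$.
\end{proof}

\end{document}
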